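# Short proofs of the constrained and cone colorful Carathéodory theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević, Karasev and Zsigri proved a constrained and a cone version of the colorful Carathéodory theorem, both valid for oriented matroids. We give simpler proofs at full strength. For point configurations, the constrained theorem follows from Bárány's nearest-point step and the fact that a continuous $\{0,1\}$-valued function on a connected space is constant. For oriented matroids, both theorems follow from the covector axioms by computing one trace over $\mathbb F_2$ in two ways. We use no topological representation theorem, nerve theorem, Alexander duality, or lemma of Sperner or Meshulam.

## 1. Introduction

Throughout, $d\ge0$, the set $V$ is finite, and $\mathcal O$ is an oriented matroid of rank at most $d$ on a finite set $E\supseteq V$. Loops are allowed. For $v_0\in E\setminus V$ and $U\subseteq V$, write $v_0\in\operatorname{conv}U$ if some signed circuit has negative part $\{v_0\}$ and positive part contained in $U$.

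If $\mathcal O$ comes from a map $A\colon E\to\mathbb R^d$, then $v_0\in\operatorname{conv}U$ means $A(v_0)\in\operatorname{cone}A(U)$, and $U$ contains a positive circuit exactly when $0\in\operatorname{conv}A(U)$.

A *complex* is a finite family of finite sets that contains $\emptyset$ and is closed under taking subsets. We write $K[W]$ for the subcomplex induced on $W$, and $*$ for the join. A set appearing in a join is regarded as a complex of isolated vertices. A matroid is identified with its complex of independent sets, and $\rho$ denotes its rank function.

These are the two main results of Blagojević, Karasev and Zsigri [BKZ].

**Theorem 1 (constrained theorem).** *Let $r\ge\max\{d+1,2\}$ and let $U_1,\dots,U_r\subseteq V$ be pairwise disjoint. Let $G\subseteq U_1*U_2$ be a connected graph with vertex set $U_1\cup U_2$, and put $K=G*U_3*\dots*U_r$.*

*(a) If $A\colon V\to\mathbb R^d$ satisfies $0\in\operatorname{conv}A(U_i)$ for all $i$, then $0\in\operatorname{conv}A(\sigma)$ for some $\sigma\in K$.*

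*(b) If every $U_i$ contains a positive circuit of $\mathcal O$, then so does some $\sigma\in K$.*

**Theorem 2 (cone theorem).** *Let $v_0\in E\setminus V$, and let $M$ be a matroid on $V$. Suppose that $v_0\in\operatorname{conv}U$ for every $U\subseteq V$ with $\rho(V\setminus U)<d$. Then $v_0\in\operatorname{conv}\sigma$ for some independent set $\sigma$.*

Theorem 1(a) is [BKZ, Theorem 1.7], and (b) is the stronger form proved in Section 6 of that paper. Theorem 2 is [BKZ, Theorem 1.8]. The summary statement [BKZ, Theorem 1.11] collects these results with eight others. We prove all ten cases.

### Previous proofs

The colorful Carathéodory theorem and its cone version are due to Bárány [Bá]. Kalai and Meshulam [KM] introduced matroid constraints, and Holmsen [H] extended the convex version to oriented matroids. Theorem 1(a) is due to Blagojević [Bl]. The simplest proofs of Theorems 1 and 2 that we know of are the following.

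* **The full statements.** The proofs in [BKZ] follow [KM] and [H]. They establish Leray properties of two auxiliary complexes using the Folkman–Lawrence representation theorem, nerve theorems and the homology of open manifolds. They then apply Alexander duality, the Künneth formula and Meshulam's lemma.
* **Theorem 1(a).** Bludov and Polyanskii [BP] gave an elementary proof, which also covers spanning $k$-trees. It reduces to general position, invokes Bárány's theorem, and chooses an extremal simplex. It then applies a degree-type covering lemma to a join of spheres. It treats point configurations only.
* **Theorem 2 for partition matroids.** Cho, Lee and Meunier [CLM, Theorem 1.1] gave a short proof. It uses a common generalization of the Sperner and Meshulam lemmas, the representation theorem and Alexander duality.

### What is new

Our contribution is two independent proofs.

1. Section 2 proves Theorem 1(a) by a continuity argument. It needs no general position, parity, degree or homology, and it does not assume Bárány's theorem.
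2. Sections 3–5 prove Theorems 1(b) and 2, together with Holmsen's theorem, by a single trace computation. From oriented matroid theory we use only two covector axioms, the rank bound on chains of covectors, and Farkas' lemma. Homology enters only as linear algebra over $\mathbb F_2$, and we prove the facts about it that we use.

Section 6 derives the remaining cases of [BKZ, Theorem 1.11]. We neither use nor reprove the finer homotopy computations of [BKZ].

## 2. Point configurations

We recall Bárány's nearest-point step [Bá]. Let $S\subset\mathbb R^d$ be finite, and suppose that the point $x$ of $\operatorname{conv}S$ nearest to $0$ is not $0$.

* **(N1)** If $p\in\mathbb R^d$ and $\langle p,x\rangle<|x|^2$, then the segment $[x,p]$ contains a point shorter than $x$.
* **(N2)** The point $x$ is a convex combination of at most $d$ points of $S$.

For (N1), differentiate $|x+t(p-x)|^2$ at $t=0$. It follows that $S$ lies in the half-space $\langle\cdot,x\rangle\ge|x|^2$. So $x$ is a convex combination of points of $S$ on the boundary hyperplane, and Carathéodory's theorem in that hyperplane gives (N2).

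**Proposition 3.** *Let $\Gamma\subseteq\mathbb R^d$ be connected, and let $P_1,\dots,P_k\subset\mathbb R^d$ be finite, where $k\ge d-1$. Suppose that each of $\Gamma,P_1,\dots,P_k$ has $0$ in its convex hull. Then $0\in\operatorname{conv}\{\gamma,p_1,\dots,p_k\}$ for some $\gamma\in\Gamma$ and $p_i\in P_i$.*

*Proof.* For $n\ge1$ and $\gamma_1,\dots,\gamma_n\in\Gamma$, put
$$
m(\gamma_1,\dots,\gamma_n)=\min_{p_1\in P_1,\dots,p_k\in P_k}\operatorname{dist}\bigl(0,\operatorname{conv}\{\gamma_1,\dots,\gamma_n,p_1,\dots,p_k\}\bigr).
$$
Moving each $\gamma_j$ by at most $\varepsilon$ changes $m$ by at most $\varepsilon$, so $m$ is continuous. We claim that
$$
m(\gamma_1,\dots,\gamma_n)=0\qquad\text{or}\qquad m(\gamma_1,\dots,\gamma_n)=\min_j m(\gamma_j). \tag{1}
$$

Suppose the value is positive, and is attained by $p_1,\dots,p_k$ with nearest point $x$. By (N2), $x$ is a convex combination of at most $d$ entries of the list $\gamma_1,\dots,\gamma_n,p_1,\dots,p_k$. Every $p_i$ is used. Otherwise we could replace it by a point $p\in P_i$ with $\langle p,x\rangle\le0$, and (N1) would contradict minimality. Hence at most $d-k\le1$ of the $\gamma_j$ are used, so $m(\gamma_j)\le|x|$ for some $j$. The reverse inequality holds for every $j$, which proves (1).

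If the proposition fails, then $m(\gamma)>0$ for all $\gamma\in\Gamma$. By (1),
$$
\frac{m(\gamma_1,\dots,\gamma_{d+1})}{\min_j m(\gamma_j)}
$$
is then a continuous $\{0,1\}$-valued function on the connected space $\Gamma^{d+1}$. It equals $1$ on the diagonal. It equals $0$ at any tuple whose convex hull contains $0$, and such a tuple exists because $0\in\operatorname{conv}\Gamma$. This is a contradiction. ∎

**Proof of Theorem 1(a).** Apply Proposition 3 to the connected set $\Gamma=\bigcup_{\tau\in G}\operatorname{conv}A(\tau)$ and the $r-2\ge d-1$ sets $A(U_3),\dots,A(U_r)$. We obtain $\tau\in G$, a point $\gamma\in\operatorname{conv}A(\tau)$, and elements $u_i\in U_i$ with $0\in\operatorname{conv}\{\gamma,A(u_3),\dots,A(u_r)\}$. Take $\sigma=\tau\cup\{u_3,\dots,u_r\}$. ∎

Proposition 3 is a colorful form of Fenchel's theorem. A version for $d$ connected compact sets was proved by Bárány and Karasev [BK, Section 4], using a parity argument.

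## 3. Standard facts

### Covectors

Let $\mathcal L\subseteq\{-1,0,1\}^E$ be the set of covectors of $\mathcal O$; it contains $0$. Write $X\preceq Y$ if $X(e)\in\{0,Y(e)\}$ for all $e$. A *flag* is a set of covectors totally ordered by $\preceq$. The composition $X\circ Y$ agrees with $X$ where $X$ is nonzero, and with $Y$ elsewhere. We use the following facts from [OM, Sections 3.4, 3.7 and 4.1].

* **Composition.** If $X,Y\in\mathcal L$, then $X\circ Y\in\mathcal L$.
* **Elimination.** If $X,Y\in\mathcal L$ and $X(e)Y(e)=-1$, then some $Z\in\mathcal L$ has $Z(e)=0$ and agrees with $X\circ Y$ at every $g$ with $X(g)Y(g)\ne-1$.
* **Rank.** A flag of nonzero covectors has at most $d$ members. (Their zero sets form a strict chain of proper flats.)
* **Farkas' lemma.** For each element $e$, exactly one of the following holds: $e$ lies in a positive circuit, or some nonnegative covector has $X(e)=1$.

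The covectors of a restriction are the restrictions of the covectors. So Farkas' lemma gives, for $U\subseteq V$ and $v_0\in E\setminus V$:

* **(F1)** $U$ contains no positive circuit if and only if some covector equals $1$ on all of $U$.
* **(F2)** $v_0\notin\operatorname{conv}U$ if and only if some covector has $X(v_0)=-1$ and is nonnegative on $U$.

For (F1), apply the lemma to each element of $\mathcal O|_U$ and compose the resulting covectors. For (F2), apply it to $v_0$ in $\mathcal O|_{U\cup\{v_0\}}$, after reversing the sign of $v_0$.

### Chains modulo 2

For a complex $K$, let $C(K)$ be the $\mathbb F_2$-vector space whose basis consists of all faces, **including the empty face**, which has dimension $-1$. Put $\partial\sigma=\sum_{v\in\sigma}(\sigma\setminus\{v\})$, so that $\partial^2=0$.

Call $K$ *$n$-acyclic* if every cycle of dimension at most $n$ is a boundary, and *acyclic* if $\ker\partial=\operatorname{im}\partial$. Every complex is $(-2)$-acyclic. Being $(-1)$-acyclic means having a vertex, and being $0$-acyclic means having a vertex and being connected.

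A cone is acyclic, since every cycle bounds its join with the apex. We also need the simplest case of the Mayer–Vietoris principle.

**Gluing.** *If $K$ and $K'$ are $n$-acyclic and $K\cap K'$ is $(n-1)$-acyclic, then $K\cup K'$ is $n$-acyclic.*

Indeed, write a cycle of dimension at most $n$ as $c+c'$, with $c\in C(K)$ and $c'\in C(K')$. Then $\partial c=\partial c'$ is a cycle of $K\cap K'$, so it equals $\partial b$ for some $b\in C(K\cap K')$. The cycles $c+b$ and $c'+b$ are boundaries in $K$ and $K'$ respectively, and their sum is $c+c'$.

## 4. The trace argument

A *polyhedron* is a set of the form
$$
Q=\{X\in\mathcal L: a_e\le X(e)\le b_e\text{ for all }e\in E\},\qquad a_e,b_e\in\{-1,0,1\}.
$$
Let $\Delta(Q)$ be the complex of flags contained in $Q$. An intersection of polyhedra is a polyhedron, and $\Delta(Q)\cap\Delta(Q')=\Delta(Q\cap Q')$.

Contractibility results like the next lemma are well known; see [OM, Chapter 4] and [BCK]. The form we need follows directly from the axioms.

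**Lemma 4.** *If polyhedra $Q_1,\dots,Q_t$, where $t\ge1$, have a common element, then $\Delta(Q_1)\cup\dots\cup\Delta(Q_t)$ is acyclic.*

*Proof.* First let $t=1$, write $Q=Q_1$, and induct on $|Q|$.

If no coordinate takes both values $1$ and $-1$ on $Q$, then the composition of all members of $Q$ lies in $Q$ and is its greatest element. So $\Delta(Q)$ is a cone.

Otherwise there are $X,Y\in Q$ and $e\in E$ with $X(e)Y(e)=-1$. Elimination gives a covector $Z$ with $Z(e)=0$. Every coordinate of $Z$ lies between the corresponding coordinates of $X$ and $Y$, so $Z\in Q$. Let $Q^+$ and $Q^-$ consist of the members of $Q$ that are respectively nonnegative and nonpositive at $e$. The polyhedra $Q^+$, $Q^-$ and $Q^+\cap Q^-$ all contain $Z$ and are smaller than $Q$. Comparable covectors cannot have opposite signs at $e$, so $\Delta(Q)=\Delta(Q^+)\cup\Delta(Q^-)$. This is acyclic by induction and gluing.

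For $t>1$, induct on $t$ and glue $\Delta(Q_t)$ to $\bigcup_{i<t}\Delta(Q_i)$. Their intersection $\bigcup_{i<t}\Delta(Q_i\cap Q_t)$ is acyclic by induction. ∎

The next proof combines two classical devices, acyclic carriers and Hopf's trace formula [Mu, §§13 and 22], in the spirit of [EM]. We write both out. The face-by-face construction of chains also appears in the proof of the Sperner–Meshulam lemma in [CLM].

**Proposition 5.** *Let $Q$ be a nonempty polyhedron, let $Q_v\subseteq Q$ be a polyhedron for each $v\in V$, and let $K\subseteq2^V$ be a complex. For a flag $s\in\Delta(Q)$, put*
$$
W(s)=\{v\in V:s\not\subseteq Q_v\}.
$$
*Suppose that $K[W(s)]$ is $(|s|-2)$-acyclic for every nonempty $s\in\Delta(Q)$. Then $\bigcap_{v\in\sigma}Q_v=\emptyset$ for some nonempty face $\sigma\in K$.*

*Proof.* Suppose not. By Lemma 4, the complex $D(\sigma)=\bigcup_{v\in\sigma}\Delta(Q_v)$ is then acyclic for every nonempty $\sigma\in K$.

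Put $C=C(\Delta(Q))$. We construct dimension-preserving linear maps
$$
\varphi\colon C\to C(K),\qquad\psi\colon C(K)\to C
$$
that commute with $\partial$, send the empty face to the empty face, and satisfy
$$
\varphi(s)\in C(K[W(s)]),\qquad\psi(\sigma)\in C(D(\sigma)) \tag{2}
$$
for all nonempty faces $s$ and $\sigma$.

Suppose $\varphi$ has been defined on the proper faces of $s$. Since $W$ is monotone under inclusion, $\varphi(\partial s)$ is a chain of $K[W(s)]$ of dimension $|s|-2$. It is a cycle, because $\partial\varphi(\partial s)=\varphi(\partial\partial s)=0$. By hypothesis it bounds a chain of $K[W(s)]$, which we take as $\varphi(s)$. In the same way, take $\psi(\sigma)$ to be a chain of the acyclic complex $D(\sigma)$ with boundary $\psi(\partial\sigma)$.

We compute the trace of $f=\psi\varphi\colon C\to C$ in two ways.

*The trace is $1$.* The empty face contributes $1$. Let $s$ be a nonempty flag. By (2), every flag occurring in $f(s)$ is contained in $Q_v$ for some $v\in W(s)$. By the definition of $W(s)$, the flag $s$ is contained in no such $Q_v$. So all other diagonal entries are $0$.

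*The trace is $0$.* By Lemma 4, $\ker\partial=\operatorname{im}\partial$ in $C$. Call this subspace $B$. Since $f$ commutes with $\partial$, it preserves $B$, and the isomorphism $C/B\to B$ induced by $\partial$ commutes with $f$. Hence
$$
\operatorname{tr}f=\operatorname{tr}(f|_B)+\operatorname{tr}(f|_{C/B})=2\operatorname{tr}(f|_B)=0
$$
in $\mathbb F_2$. This is a contradiction. ∎

Two choices of polyhedra now give the following criterion. It is essentially the one reached in Sections 3–5 of [BKZ].

**Corollary 6.** *Let $K\subseteq 2^V$ be a complex.*

*(a) Let $v_0\in E\setminus V$. Suppose that $K[V\setminus U]$ is $(d-2)$-acyclic for every $U\subseteq V$ with $v_0\notin\operatorname{conv}U$. Then $v_0\in\operatorname{conv}\sigma$ for some $\sigma\in K$.*

*(b) Suppose that $K$ is $(d-1)$-acyclic, and that $K[V\setminus U]$ is $(d-2)$-acyclic for every $U\subseteq V$ containing no positive circuit. Then some $\sigma\in K$ contains a positive circuit.*

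*Proof.* (a) Put
$$
Q=\{X\in\mathcal L:X(v_0)=-1\},\qquad Q_v=\{X\in Q:X(v)\ge0\}.
$$
If $Q$ is empty, then $\sigma=\emptyset$ works by (F2). Otherwise let $s$ be a nonempty flag in $Q$. The rank bound gives $|s|\le d$. By (F2), any member of $s$ shows that $v_0\notin\operatorname{conv}(V\setminus W(s))$. So $K[W(s)]$ is $(|s|-2)$-acyclic. Proposition 5 gives a face $\sigma$ with $\bigcap_{v\in\sigma}Q_v=\emptyset$, and $v_0\in\operatorname{conv}\sigma$ by (F2).

(b) Put
$$
Q=\mathcal L,\qquad Q_v=\{X\in\mathcal L:X(v)=1\},
$$
and let $s$ be a nonempty flag. If $0\in s$, then $|s|\le d+1$ and $W(s)=V$. If $0\notin s$, then $|s|\le d$, and $V\setminus W(s)$ contains no positive circuit by (F1). In both cases $K[W(s)]$ is $(|s|-2)$-acyclic. The face given by Proposition 5 contains a positive circuit by (F1). ∎

## 5. Proofs of the oriented matroid theorems

We need two well-known examples of $n$-acyclic complexes.

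**Lemma 7.** *(i) If $K$ is $n$-acyclic and $U$ is a nonempty finite set of new vertices, then $K*U$ is $(n+1)$-acyclic.*

*(ii) A matroid $M$ of rank $k$ is $(k-2)$-acyclic.*

*Proof.* (i) Glue the cones $K*\{u\}$, for $u\in U$, one at a time. Each new cone meets the union of the earlier ones in $K$.

(ii) Induct on the number of vertices. The case $k=0$ is trivial, so pick a vertex $v$. If $v$ lies in every basis, then $M$ is a cone. Otherwise $M$ is the union of the deletion $M\setminus v$, which has rank $k$, and the cone $(M/v)*\{v\}$. Their intersection is the contraction $M/v$, which has rank $k-1$. Apply induction and gluing. ∎

**Proof of Theorem 1(b).** Every $U_i$ is nonempty and $G$ is $0$-acyclic. So $K$ is $(r-2)$-acyclic by Lemma 7(i). If $U$ contains no positive circuit, then $W=V\setminus U$ meets every $U_i$. In particular $G[W]$ is $(-1)$-acyclic, and
$$
K[W]=G[W]*(U_3\cap W)*\dots*(U_r\cap W)
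$$
is $(r-3)$-acyclic by Lemma 7(i). Since $r\ge d+1$, Corollary 6(b) applies. ∎

**Proof of Theorem 2.** If $v_0\notin\operatorname{conv}U$, then the matroid $M[V\setminus U]$ has rank at least $d$. It is therefore $(d-2)$-acyclic by Lemma 7(ii), and Corollary 6(a) applies. ∎

**Theorem 8 (Holmsen [H]).** *Let $M$ be a matroid on $V$ of rank at least $d+1$. If every $U\subseteq V$ with $\rho(V\setminus U)<d$ contains a positive circuit of $\mathcal O$, then so does some independent set.*

*Proof.* By Lemma 7(ii), the complex $K=M$ satisfies both hypotheses of Corollary 6(b). ∎

## 6. The remaining cases of the summary theorem

The ten cases of [BKZ, Theorem 1.11] are Theorems 1.1–1.10 of that paper. Cases 1.6, 1.7 and 1.8 are our Theorems 8, 1 and 2. For completeness we give the standard deductions of the others.

**Cases with color classes.** Let $U_1,\dots,U_r\subseteq V$ be pairwise disjoint and nonempty, and let $M=U_1*\dots*U_r$. This is a matroid of rank $r$ whose bases are the transversals. If $\rho(V\setminus U)<d$, then $U$ contains at least $r-d+1$ whole classes. This has three consequences.

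* If $r\ge d$ and $v_0\in\operatorname{conv}U_i$ for all $i$, then Theorem 2 gives a transversal $\sigma$ with $v_0\in\operatorname{conv}\sigma$. This is case 1.9, and its realizable form is case 1.2.
* If $r\ge d+1$ and $v_0\in\operatorname{conv}(U_i\cup U_j)$ for all $i<j$, then Theorem 2 gives the same conclusion. This is case 1.10.
* If $r\ge d+1$ and $U_i\cup U_j$ contains a positive circuit for all $i<j$, then Theorem 8 gives a transversal containing one. The realizable form is case 1.4, due to [ABBFM] and [HPT]. It contains case 1.1, where every class has $0$ in its convex hull. It also contains case 1.3, where this holds for all classes except one prescribed singleton.

**Case 1.5 (Kalai and Meshulam [KM]).** *Let $A\colon V\to\mathbb R^d$, and let $M$ be a matroid on $V$. Suppose that $0\in\operatorname{conv}A(U)$ whenever $\rho(U)=\rho(V)$ and $\rho(V\setminus U)\le d$. Then $0\in\operatorname{conv}A(\sigma)$ for some independent set $\sigma$.*

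*Proof.* The rank of $M$ is positive, since otherwise $U=\emptyset$ would violate the hypothesis. Choose a basis $\sigma$ and a point $x\in\operatorname{conv}A(\sigma)$ with $|x|$ as small as possible, and suppose $x\ne0$. By (N2), $x\in\operatorname{conv}A(I)$ for some $I\subseteq\sigma$ with $|I|\le d$.

Put $U=\{v\in V:\langle A(v),x\rangle>0\}$. By (N1) and minimality, $\sigma\subseteq U$, and $I\cup\{v\}$ is dependent for every $v\in V\setminus U$. Hence $\rho(U)=\rho(V)$ and $\rho(V\setminus U)\le|I|\le d$. But $0\notin\operatorname{conv}A(U)$, a contradiction. ∎

## References

[ABBFM] J. L. Arocha, I. Bárány, J. Bracho, R. Fabila and L. Montejano, Very colorful theorems, *Discrete Comput. Geom.* 42 (2009), 142–154.

[BCK] H.-J. Bandelt, V. Chepoi and K. Knauer, COMs: complexes of oriented matroids, *J. Combin. Theory Ser. A* 156 (2018), 195–237.

[Bá] I. Bárány, A generalization of Carathéodory's theorem, *Discrete Math.* 40 (1982), 141–152.

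[BK] I. Bárány and R. Karasev, Notes about the Carathéodory number, *Discrete Comput. Geom.* 48 (2012), 783–792.

[Bl] P. V. M. Blagojević, Colourful Carathéodory's theorem plus a constraint, arXiv:2509.01000.

[BKZ] P. V. M. Blagojević, R. N. Karasev and B. Zsigri, Cone and constrained colorful Carathéodory theorems, arXiv:2607.06172.

[BP] M. Bludov and A. Polyanskii, Spanning $k$-trees and the colorful Carathéodory theorem, arXiv:2607.01143.

[CLM] M. Cho, S. Lee and F. Meunier, Colorful circuits and colorful topes in oriented matroids, arXiv:2509.13718.

[EM] S. Eilenberg and D. Montgomery, Fixed point theorems for multi-valued transformations, *Amer. J. Math.* 68 (1946), 214–222.

[H] A. F. Holmsen, The intersection of a matroid and an oriented matroid, *Adv. Math.* 290 (2016), 1–14.

[HPT] A. F. Holmsen, J. Pach and H. Tverberg, Points surrounding the origin, *Combinatorica* 28 (2008), 633–644.

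[KM] G. Kalai and R. Meshulam, A topological colorful Helly theorem, *Adv. Math.* 191 (2005), 305–311.

[Mu] J. R. Munkres, *Elements of Algebraic Topology*, Addison-Wesley, 1984.

[OM] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.
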